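\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{corollary}{\bf Corollary}
\newcommand{\dd}{{\rm d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{What Concave Renewal Functions Do Imply\\ About Inter-Renewal Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brown (1981) conjectured that a concave renewal function forces a decreasing failure rate. Yu (2011) disproved this with failure rates that rise slightly on a short interval. We determine all functions that can be the failure rate, on a bounded interval away from the origin, of a distribution with a concave renewal function. We do the same for increasing functions on a half-line. We also show that two corrected conclusions for the conjecture are sharp: the inequality $r'\leq (r(0)-r)^2$ for the failure rate $r$, and the NWU (new worse than used) property.
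\end{abstract}

\section{Introduction}
Brown (1980) showed that inter-renewal times with a decreasing failure rate (DFR) produce a concave renewal function, and Brown (1981) conjectured that no others do. The conjecture was refuted by Shanthikumar (1988) in discrete time and by Yu (2011) in continuous time. In Yu's examples the failure rate is decreasing except on one interval, where it follows a particular formula. Both the interval and the rise must be sufficiently small, and a steep fall must come next. This leaves open how far from DFR the distribution can be.

We answer the local form of this question completely, with no regularity assumption. A function on $(a,b)$, $0<a<b<\infty$, is part of the failure rate of a distribution with a concave renewal function if and only if it has bounded variation and its rate of increase is dominated by a weighted sum of its earlier falls, the point $a$ counting as a fall. In particular every nonnegative Lipschitz function occurs. The failure rate may even increase on all of $(a,\infty)$, and we determine exactly how it can do so. When the initial failure rate $q$ is finite, the constraint takes the sharp form $r'\leq (q-r)^2$. Section~2 states these results and gives a counter-example to Brown's conjecture in closed form. The proofs are in Sections~3 and~4. Section~5 treats the size of the tail. It shows that NWU is the only restriction, up to a factor whose admissible choices we characterize.

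Our starting point is that the survival functions in question are the $p$-functions of Kingman (1964, 1972) that decrease to zero. This fact is not new. Versions of it underlie the theory of special subordinators (Song and Vondra\v{c}ek 2006, 2010) and the work of Alfonsi (2023) on kernels with a decreasing resolvent. Kingman and Alfonsi describe the class by an infinite system of inequalities, one of which is NWU. The contribution here is to find which failure rates and tails that system permits.

\section{Hazard rates compatible with concavity}
Throughout, ``increasing'' and ``decreasing'' are meant in the weak sense. Functions and measures vanish on $(-\infty,0)$, and a function $g$ is identified with the measure $g(t)\,\dd t$. We write $*$ for convolution, $\hat g$ for the Laplace transform, and $\delta_x$ for the unit mass at $x$. Functions of locally bounded variation are taken right-continuous, and $\dd h=\dd h^+-\dd h^-$ is the Jordan decomposition. The letter $C$ denotes a finite constant that may change from line to line.

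All distribution functions $F$ are proper, live on $\mathbf{R}_+=[0,\infty)$, and have $F(0)=0$. Put $\bar F=1-F$. The renewal function is the unique locally bounded solution of $M=F+M*\dd F$. Let $\cC$ be the class of $F$ for which $M$ is concave. For $F\in\cC$, $M$ has a decreasing density $m$, possibly unbounded at $0$. Since $\dd F\leq \dd M$, there is also a density $f\leq m$, with $m=f+m*f$ a.e., and a hazard (failure) rate $r=f/\bar F$.

A {\it standard $p$-function} is a function $p$ with $p(0)=p(0+)=1$ for which some $\{0,1\}$-valued process $Z$ satisfies
$$\Pr(Z_{t_1}=\cdots=Z_{t_j}=1)=\prod_{i=1}^j p(t_i-t_{i-1}),\quad 0=t_0<t_1<\cdots<t_j.$$
We use the following classical facts.

\begin{theorem}[Kingman (1964, 1972); Kendall (1968)]
\label{known}
\mbox{}
\begin{enumerate}
\item
Standard $p$-functions are positive and continuous, satisfy $p(s+t)\geq p(s)p(t)$, and are closed under products.
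\item
They are exactly the continuous solutions of
\begin{equation}
\label{volt}
p+n*p=1,\quad \mbox{that is,}\quad 1/\hat p(s)=s(1+\hat n(s)),
\end{equation}
where $n\geq 0$ is decreasing on $(0,\infty)$ and integrable near $0$.
\item
If $\Phi$ is continuous, increasing and concave on $\mathbf{R}_+$ with $\Phi(0)=0$, then $e^{-\Phi}$ is a standard $p$-function.
\end{enumerate}
\end{theorem}

The function $\int_0^t n$ solves the renewal equation on $[0,b)$ if and only if $\bar F+n*\bar F=1$ there. So this last equation says that $n$ is the renewal density on $[0,b)$. In particular, $F\in\cC$ if and only if $\bar F$ is a standard $p$-function.

Call a right-continuous function $h:(a,b)\to[0,\infty)$ {\it attainable} if some $F\in\cC$ has hazard rate $h$ on $(a,b)$. Brown's conjecture asserted that attainable functions are decreasing. Our main result is the following.

\begin{theorem}
\label{main}
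Let $a>0$.
\begin{enumerate}
\item
For $a<b<\infty$, a right-continuous $h\geq 0$ on $(a,b)$ is attainable if and only if it has bounded variation and, for some decreasing integrable $k\geq 0$ on $(0,b-a)$,
\begin{equation}
\label{rise}
\dd h^+(t)\leq \left[k(t-a)+\int_{(a,t)}k(t-x)\,\dd h^-(x)\right]\dd t\quad \mbox{on } (a,b).
\end{equation}
\item
An increasing $h\geq 0$ on $(a,\infty)$, not identically zero, is attainable if and only if $\dd h\leq k(t-a)\,\dd t$ for some decreasing $k\geq 0$ with $\int_0^\infty e^{ct}k(t)\,\dd t<\infty$ for some $c>0$.
\end{enumerate}
\end{theorem}

By Part 1, the hazard rate can rise by any amount, as often as we like, and arbitrarily early. The density need not be unimodal and can vanish on intervals. On the other hand, upward jumps are impossible, and $\sqrt{t-a}$ is attainable while $\sqrt{b-a}-\sqrt{b-t}$ is not. Note that we choose the hazard rate on $(0,a)$ to suit $h$, whereas Yu (2011) fixes it first and then finds a small rise.

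By Part 2, the final fall in Yu's examples can be omitted, provided that the hazard rate levels off exponentially fast. A simple instance is
\begin{equation}
\label{example}
\bar F(t)=\frac{e^{-t}-2e^{-2t}+9e^{-3t}}{8},\qquad m(t)=\frac83+\left(\frac13+\frac t4\right)e^{-3t/2}.
\end{equation}
The Laplace transform of $\bar F$ is $(s+3/2)^2/[(s+1)(s+2)(s+3)]$, so (\ref{volt}) gives the formula for $m$, and $m'(t)=-(2+3t)e^{-3t/2}/8<0$. With $x=e^{-t}$ we have
$$r(t)=\frac{1-4x+27x^2}{1-2x+9x^2}>0,\qquad r'(t)=\frac{2x(1-18x+9x^2)}{(1-2x+9x^2)^2}.$$
Thus $r$ is bathtub-shaped, and increases strictly for all $t>\log(9+6\sqrt2)$.

When the renewal density is bounded, the restriction on $r$ can be made quantitative.

\begin{theorem}
\label{riccati}
Let $0<a,q<\infty$.
\begin{enumerate}
\item
If $F\in\cC$ and $m(0+)=q$, then $r(0+)=q$ and
\begin{equation}
\label{ric}
0\leq r\leq q,\qquad \dd r\leq (q-r)^2\,\dd t.
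\end{equation}
\item
If $a<b\leq 2a$, then every function satisfying (\ref{ric}) on $(a,b)$ is attained by some $F\in\cC$ with $m(0+)=q$. This is false for every $b>2a$.
\item
Let $h\geq 0$ on $(a,\infty)$ be such that $g(t)=\exp(-\int_a^{a+t}h)$ is positive and satisfies $g*g\leq Kg$ for some constant $K$. Then $h$ is attained by some $F\in\cC$ with bounded renewal density if and only if $h$ is bounded and $\dd h\leq C\,\dd t$.
\end{enumerate}
\end{theorem}

The hypothesis of Part 3 holds, for example, for regularly varying tails of index less than $-1$. We do not have a complete description of the non-monotone functions attainable on a half-line. Section~5 gives a substitute.

\section{Proof of Theorem \ref{main}}
We first record the effect of an exponential factor on (\ref{volt}).

\begin{lemma}
\label{tilt}
Let $p$ solve (\ref{volt}), where $n$ is decreasing, integrable near $0$ and bounded below. Put $\mu=-\dd n$ on $(0,\infty)$. Then, for real $c$, the function $e^{ct}p(t)$ solves (\ref{volt}) with $n$ replaced by
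$$n_c(t)=n(t)-c-\int_{(0,t]}(e^{cx}-1)\,\mu(\dd x).$$
In particular $-\dd n_c=e^{cx}\mu(\dd x)$, so $n_c$ is decreasing.
\end{lemma}
\begin{proof}
We have $s\hat n(s)=n(\infty)+\int(1-e^{-sx})\,\mu(\dd x)$. For large $s$ this gives $s(1+\hat n_c(s))=(s-c)(1+\hat n(s-c))$.
\end{proof}

Let $\cH$ be the set of locally integrable real functions $\rho$ on $\mathbf{R}_+$ such that $\exp(-ct-\int_0^t\rho)$ is a standard $p$-function for some constant $c$.

\begin{lemma}
\label{cone}
Write $p(t)=\exp(-\int_0^t\rho)$.
\begin{itemize}
\item[(i)] $\cH$ is closed under addition. It contains every locally integrable decreasing function that is bounded below.
\item[(ii)] If $p$ satisfies the assumptions of Lemma \ref{tilt}, then $\rho\in\cH$.
\item[(iii)] If $\rho\in\cH$, $\rho\geq 0$ and $\int_0^\infty\rho=\infty$, then $\rho$ is the hazard rate of some $F\in\cC$.
\item[(iv)] If $\rho\in\cH$ and $\rho\geq 0$ on $(0,b)$, $b<\infty$, then $\rho 1_{(0,b)}\in\cH$.
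\end{itemize}
\end{lemma}
\begin{proof}
Part (i) follows from Theorem \ref{known}. For (ii), note that $n_{-c}\geq n+c\geq 0$ for large $c$. If $\rho\in\cH$, Lemma \ref{tilt} shows that $p+n*p=1$ for a decreasing $n$. This proves (iii).

For (iv), take this $n$ and put $f=\rho p1_{(0,b)}$. Then $f\geq0$ and $\int f<1$. On $(0,b)$ we have $n=f+n*f$ a.e., and hence $n\geq 0$. For a.e.\ $t<b$ it follows that $n(t)\geq\int_0^t n(b-x)f(x)\,\dd x$, so $n(b-)\geq (n*f)(b)$. Consider the nonnegative decreasing functions $u$ on $(0,\infty)$ that equal $n$ on $(0,b)$. Replacing $u$ by $u*f$ on $[b,\infty)$ maps this set into itself, and is a contraction in the uniform metric. Its fixed point satisfies $u=f+u*f$ a.e. Integrating, we see that $p(\min(t,b))$ solves (\ref{volt}) with $u$ in place of $n$. It is therefore a standard $p$-function.
\end{proof}

\begin{lemma}
\label{tub}
For all $a,c>0$ there is a bounded smooth $\rho_*\in\cH$ with $\rho_*'(t)\geq e^{-ct}$ for $t\geq a$.
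\end{lemma}
\begin{proof}
Since we may rescale time and take integer multiples, it is enough to treat $c=2$ and to prove the bound up to a positive factor. For $\beta>2$ the function $n(t)=(\beta+(\beta-1)t)e^{-t}$ is positive and decreasing. Its $p$-function has transform $(s+1)^2/[s(s+2)(s+\beta)]$, so
$$p(t)=\frac1{2\beta}-\frac{e^{-2t}}{2(\beta-2)}+\frac{(\beta-1)^2e^{-\beta t}}{\beta(\beta-2)}.$$
Then $\rho=-p'/p\in\cH$ is bounded, and
$$p^2\rho'=\frac{e^{-2t}}{\beta(\beta-2)}-\frac{(\beta-1)^2e^{-\beta t}}{2(\beta-2)}+\frac{(\beta-1)^2e^{-(\beta+2)t}}{2\beta}.$$
Choose $\beta$ with $\beta(\beta-1)^2e^{-(\beta-2)a}\leq 1$. As $p\leq1$, we get $\rho'(t)\geq e^{-2t}/[2\beta(\beta-2)]$ for $t\geq a$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}]
In Part 1, extend $h$ by $h(t)=h(b-)+1-e^{b-t}$ for $t\geq b$. In Part 2, put $b=a+1$. In either case $h$ is bounded and nonnegative on $(a,\infty)$, has infinite integral, satisfies (\ref{rise}), and satisfies $\dd h\leq Ce^{-ct}\,\dd t$ on $[b,\infty)$ for some $c>0$. We construct a member of $\cH$ that increases at least as fast as $h$ on $(a,\infty)$.

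Let $\nu$ be the sum of $\delta_a$ and the restriction of $\dd h^-$ to $(a,b)$, and let $|\nu|$ be its mass. Set $k=0$ on $[b-a,\infty)$. Then (\ref{rise}) reads
\begin{equation}
\label{rise2}
\dd h\leq k*\nu-\nu\quad\mbox{on }(a,b).
\end{equation}
Put $b'=b+2$ and $B=\exp(b'|\nu|/2)$. Choose $\eta>0$ so small that $k_0=2Bk1_{(0,\eta)}$ has integral at most $1/20$, and define
$$\ell(t)=2\int_0^1 xk_0(xt)\,\dd x=\frac{2}{t^2}\int_0^t xk_0(x)\,\dd x.$$
The first form shows that $\ell$ is decreasing, $\ell\geq k_0$, and $\int_0^\infty\ell\leq 1/10$. The second shows that $\ell$ is locally Lipschitz on $(0,\infty)$ and that $\ell(t/2)\leq4\ell(t)$. Let $p_0(t)=\exp(-\int_0^t\ell)$ and $f_0=\ell p_0$. Then $0.9\,\ell\leq f_0\leq\ell$ and $(f_0*f_0)(t)\leq 2\ell(t/2)\int\ell\leq0.8\,\ell(t)$. Hence $g=2f_0-f_0*f_0$ satisfies $\ell\leq g\leq2\ell$.

By Theorem \ref{known}, $p_0$ solves (\ref{volt}) for some decreasing $n_0\geq 0$. Taking transforms, we see that
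\begin{equation}
\label{series}
p=\sum_{j\geq0}2^{-j}p_0^{*(j+1)}*\nu^{*j}
\end{equation}
solves (\ref{volt}) with $n(t)=n_0(t)-\nu[0,t]/2$. Only finitely many terms are nonzero on a bounded interval, and each is absolutely continuous on $\mathbf{R}_+$. So $\rho=-p'/p\in\cH$ by Lemma \ref{cone}(ii), and $\rho=\ell$ on $(0,a)$. Since $p_0^{*(j+1)}(t)\leq t^j/j!$, we have $0.9\leq p\leq B$ on $[0,b']$.

The distributional derivative of $p_0$ on the real line is $\delta_0-f_0$. Thus on $(a,b')$ every term of (\ref{series}) has a bounded first derivative, and every term with $j\neq1$ has a bounded second derivative. The term $j=1$ has second derivative $(\nu-g*\nu)/2$. Consequently $\rho$ is bounded on $(a,b')$, and there
\begin{equation}
\label{drho}
\dd\rho=\rho^2\,\dd t-\frac{\dd p'}{p}=\frac{g*\nu-\nu}{2p}+O(1)\,\dd t.
\end{equation}
Now $g/(2B)\geq k-k(\eta)$ and $1/(2p)\leq1$, so $\dd\rho\geq k*\nu-\nu-C\,\dd t$. By (\ref{rise2}) and the bound on $\dd h$ beyond $b$,
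$$\dd\rho\geq \dd h-C\,\dd t\quad\mbox{on }(a,b').$$

Equation (\ref{drho}) also shows that $\rho$ is Lipschitz on $(b+1,b')$, where $g*\nu\leq2\ell(1)|\nu|$. Hence for large $L$ the function
$$\rho_1(t)=\left[\rho(t)-\rho(b'-)+L\max(b'-t,0)\right]1_{(0,b')}(t)$$
is nonnegative, and it lies in $\cH$ by Lemma \ref{cone}(i) and (iv). It is continuous at $b'$, so $\dd\rho_1\geq\dd h-Ce^{-ct}\,\dd t$ on all of $(a,\infty)$. Let $\rho_2=\rho_1+N\rho_*$, with $\rho_*$ from Lemma \ref{tub} and $N$ a large integer. Then $\phi=h-\rho_2$ is bounded and decreasing on $(a,\infty)$. Extend $\phi$ to $[0,a]$ by a constant so large that $\phi$ is decreasing and $\rho_2+\phi\geq0$. The function $\rho_2+\phi$ belongs to $\cH$ and equals $h$ on $(a,\infty)$. Lemma \ref{cone}(iii) completes the proof.
\end{proof}

\begin{proof}[Proof of necessity in Part 1]
Let $F\in\cC$, $\mu=-\dd m$ and $\sigma(\dd t)=t\,\mu(\dd t)$. Since $m$ is decreasing and integrable near $0$, the measure $\sigma$ is finite on bounded sets, $tm(t)\to0$ as $t\downarrow0$, and $\dd(tm)=m-\sigma$. Differentiating $1-\hat f=1/(1+\hat m)$ gives $tf=(\delta_0-f)^{*2}*(tm)$. So $f$, and with it $r$, has a version of locally bounded variation on $(0,\infty)$. Using $(\delta_0-f)*m=f$ we obtain
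$$\dd(tf)=f-f*f-\sigma+(2f-f*f)*\sigma,$$
and therefore $t\,\dd f+\sigma\leq 2m*\sigma$.

Let $h=r$ on $(a,b)$. There $t\bar F\,\dd h=t\,\dd f+trf\,\dd t$. Both $trf$ and the contribution of $\sigma|_{(0,a]}$ to $m*\sigma$ are at most $Cm(t-a)$. Thus, with $\tau=\sigma|_{(a,b)}+C\delta_a$ for a large $C$,
$$t\bar F\,\dd h+\tau\leq2m*\tau\quad\mbox{on }(a,b).$$
The factor $t\bar F(t)$ lies between two positive constants on $(a,b)$. With $\nu=\delta_a+\dd h^-$ it follows that
$$\dd h^+\leq C\,m*\tau\ \mbox{ on }(a,b),\qquad \tau\leq C\nu+2m*\tau\ \mbox{ on }[0,b).$$
Choose $s$ with $\hat m(s)\leq1/4$, so that $m^{*j}$ has mass at most $e^{sb}4^{-j}$ on $[0,b]$. We may then iterate the second inequality and substitute in the first, which gives
$$\dd h^+\leq C\,\nu*\sum_{j\geq1}2^jm^{*j}\quad\mbox{on }(a,b).$$
Among $j$ numbers with sum $t$, one is at least $t/j$. Hence $m^{*j}(t)\leq j\,m(t/j)e^{sb}4^{1-j}$ for $t<b$. So (\ref{rise}) holds with $k(t)=C\sum_j j2^{-j}m(t/j)$. This function is decreasing, and $\int_0^bk\leq CM(b)\sum_j j^22^{-j}<\infty$.
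\end{proof}

\begin{proof}[Proof of necessity in Part 2]
Let $F\in\cC$ have an increasing hazard rate $h$ on $(a,\infty)$. Part 1 applies on every bounded interval $(a,b)$, with $\dd h^-=0$. It remains to show that $h'$ decays exponentially.

We first bound the tail of $\mu=-\dd m$. Put $\gamma=h(\infty)$. Taking $j$th roots in $\bar F(jt)\geq\bar F(t)^j$ and letting $j\to\infty$ shows that $\gamma<\infty$ and $P(t)=e^{\gamma t}\bar F(t)\leq1$. On $[a,\infty)$ the function $P$ increases to a limit $P_\infty$, so $\inf P>0$. By Lemma \ref{tilt}, $P+n*P=1$, where $-\dd n=e^{\gamma x}\mu(\dd x)$. Since $n$ is decreasing and $n*P$ is bounded, $n$ is nonnegative and integrable. Letting $t\to\infty$ gives $P_\infty(1+\int n)=1$. Put $N(t)=\int_t^\infty n$ and $D=P-P_\infty$. Then $D\leq1$ everywhere and $D\leq0$ on $[a,\infty)$, so
$$P_\infty N(t)=D(t)+(n*D)(t)\leq N(t-a)-N(t),\quad t>a.$$
Thus $N$ decays exponentially, and so does $n$. For some $c>0$ we therefore have
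\begin{equation}
\label{mutail}
\mu(t,\infty)\leq e^{-\gamma t}n(t)\leq Ce^{-(\gamma+c)t},\quad t\geq a.
\end{equation}

To pass from $\mu$ to $h'$ we use a finite-difference form of Lemma 1 of Yu (2011), an identity that goes back to Kaluza (1928). Fix $\epsilon\in(0,1)$ and put $\Delta(t)=m(t)-m(t+\epsilon)\geq0$. For $s>a$ let $g=(r-h(s))\bar F$. From $m=f+m*f$ and $1=\bar F+m*\bar F$ we get $m-h(s)=g+m*g$. For a.e.\ $s$ this holds at both $s$ and $s+\epsilon$, and subtraction gives
$$\Delta(s)+g(s+\epsilon)=\int_0^s\Delta(s-x)g(x)\,\dd x-\int_s^{s+\epsilon}m(s+\epsilon-x)g(x)\,\dd x.$$
We have $g\leq f$ on $(0,a)$, $g\leq0$ on $(a,s)$, and $g\geq0$ beyond $s$. Hence
\begin{equation}
\label{diff}
\Delta(s)+\bar F(s+\epsilon)[h(s+\epsilon)-h(s)]\leq\int_0^a\Delta(s-x)f(x)\,\dd x.
\end{equation}
Fix $T\geq2a$, and put $\Delta_0=\Delta1_{(T-a,T]}$ and $J=f*(\Delta1_{(T-a,\infty)})$. For $s>T$ the right side of (\ref{diff}) is at most $J(s)$. In particular $\Delta\leq J$ a.e.\ on $(T,\infty)$, so $J\leq f*\Delta_0+f*J$. As $J$ is bounded, iteration gives $J\leq m*\Delta_0$. For $T+1<s<T+2$ it follows that
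$$J(s)\leq m(1)\int\Delta_0\leq\epsilon\,m(1)\,\mu(T-a,\infty).$$
Combine this with (\ref{mutail}), (\ref{diff}) and $\bar F(t)\geq e^{-\gamma t}\inf P$. We obtain $h(s+\epsilon)-h(s)\leq C\epsilon e^{-cs}$ for a.e.\ $s>2a+1$, with $C$ independent of $\epsilon$ and $s$. Letting $\epsilon\downarrow0$ along a sequence finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{riccati}}
The following criterion for concavity is also used in Section~5. Write $e_\lambda(t)=e^{-\lambda t}$.

\begin{lemma}
\label{crit}
Let $\lambda>0$, $0<b\leq\infty$, and let $W$ be a finite nonnegative measure on $\mathbf{R}_+$. Suppose that on $[0,b)$
$$\bar F=e_\lambda+e_\lambda*e_\lambda*W\quad\mbox{and}\quad W*W*e_\lambda\leq W.$$
Then $M$ is concave on $[0,b)$.
\end{lemma}
\begin{proof}
Put $p=e_\lambda+e_\lambda*e_\lambda*W$ and $\xi=\sum_{j\geq0}(W-W*W*e_\lambda)*(W*e_\lambda)^{*2j}$. For large $s$ the series of transforms converges absolutely, and
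$$\frac1{\hat p}=s+\lambda-\frac{\hat W}{1+\hat W\hat e_\lambda}=s+\lambda-\hat\xi.$$
So $p$ solves (\ref{volt}) with $n(t)=\lambda-\xi[0,t]$. On $[0,b)$ this is the renewal density, and $\xi\geq0$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{riccati}]
For Part 1, let $y(t)=e^{qt}\bar F(t)$, $\mu=-\dd m$ and $V(t)=\int_{(0,t]}e^{qx}\mu(\dd x)$. Lemma \ref{tilt} gives $y=1+V*y$, so
\begin{equation}
\label{yprime}
(q-r)y=y'=V+V*V+V*V*V+\cdots.
\end{equation}
Each term on the right is nonnegative and increasing, and the sum vanishes at $0+$. Since $\dd y'=y[(q-r)^2\,\dd t-\dd r]$, Part 1 follows.

The function $q-(t-a+1/q)^{-1}$ satisfies (\ref{ric}) on $(a,b)$, with equality in the differential inequality. If it is attained with $m(0+)=q$, then $y'$ is a positive constant on $(a,b)$. By (\ref{yprime}), $V>0$ on $(a,\infty)$. Then $(V*V)'(t)\geq V(t/2)^2>0$ for a.e.\ $t>2a$, so $y'$ is strictly increasing beyond $2a$. Hence $b\leq2a$, which proves the second claim of Part 2.

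For the two constructions, let $h$ be the given function on $(a,b)$, where $b=\infty$ in Part 3. Take $\lambda\geq\sup h$, and let $F$ have hazard rate $h$ on $(a,b)$ and $\lambda$ elsewhere. Put $z=(\lambda-r)\bar F$, and let $W$ be the restriction of $\dd z+\lambda z\,\dd t$ to $[0,b)$. On $[0,b)$ we have $z=e_\lambda*W$ and $\bar F=e_\lambda+e_\lambda*z$. The measure $W$ vanishes on $[0,a)$, has a nonnegative atom at $a$, and satisfies
\begin{equation}
\label{W}
W=\bar F\,[(\lambda-h)^2\,\dd t-\dd h]\quad\mbox{on }(a,b).
\end{equation}

In Part 2 take $\lambda=q$. Then $W\geq0$ and $W*W=0$ on $[0,b)$. By Lemma \ref{crit} the renewal density $m$ decreases on $(0,b)$, and it equals $q$ on $(0,a)$. Also $m(b-)>0$, because $m\geq(f1_{(0,a)})^{*3}$. It remains to modify $F$ beyond $b$. Let $n=m$ on $(0,b)$ and $n=m(b-)$ on $[b,\infty)$, and let $p$ be the corresponding $p$-function. Put $f_1=f1_{(0,b)}$ and $H=(n-n*f_1)1_{[b,\infty)}$. Then $H(b)=f(b-)\geq0$ and $H$ is increasing, so $f_2=f_1+p*\dd H\geq0$. By (\ref{volt}),
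$$f_2+n*f_2=f_1+n*f_1+H=n\quad\mbox{a.e.}$$
Thus $\hat f_2=\hat n/(1+\hat n)\to1$ as $s\downarrow0$. So $f_2$ is a probability density that agrees with $f$ on $(0,b)$ and has the decreasing renewal density $n$.

In Part 3, necessity follows from Part 1. For sufficiency, note that $g$ is integrable, since $g(t)\int_0^tg\leq (g*g)(t)$. So $F$ is proper. Put $u=\bar F1_{[a,\infty)}$ and $\epsilon=e^{-\lambda a}$, so that $u(t)=\epsilon g(t-a)$. For large $\lambda$, (\ref{W}) gives $W\geq u$, and $W$ has finite mass $\lambda\int z$. We have $0\leq z\leq\lambda u$ and $u=e_\lambda*(\epsilon\delta_a+z)$. Therefore
$$W*W*e_\lambda=W*z\leq\lambda\,W*u=\lambda\,z*(\epsilon\delta_a+z)\leq\epsilon(\lambda^2+K\lambda^3)\,u*\delta_a.$$
Finally $u*\delta_a\leq e^{a\sup h}u$. So the right side is at most $u\leq W$ for large $\lambda$, and Lemma \ref{crit} applies.
\end{proof}

\section{Optimality of the NWU property}
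A distribution $G$ is NWU if $\bar G(s+t)\geq\bar G(s)\bar G(t)$ for all $s,t\geq0$. By Theorem \ref{known}, every $F\in\cC$ is NWU. We now prove a converse that holds up to a weight. We write $f\asymp g$ if $f/g$ lies between two positive constants on $\mathbf{R}_+$.

\begin{theorem}
\label{nwu}
Let $v$ be positive, decreasing and right-continuous on $\mathbf{R}_+$, with $v(0)=1$. The following are equivalent.
\begin{itemize}
\item[(i)] For every NWU distribution $G$ there is $F\in\cC$ with $\bar F\asymp v\bar G$.
\item[(ii)] $v*v\leq Kv$ for some constant $K$.
\end{itemize}
In particular, (i) holds for $v(t)=(1+t)^{-\alpha}$, $\alpha\geq0$, if and only if $\alpha>1$.
\end{theorem}

Condition (ii) defines the generalized strong subexponential tails; see Wang, Xu, Cheng and Yu (2014).

\begin{proof}
The last sentence follows from $v(t)\int_0^tv\leq(v*v)(t)\leq2v(t/2)\int_0^tv$.

Assume (ii), and put $w=v\bar G$. Then $w$ is a positive integrable survival function, and $w*w\leq Kw$ because $G$ is NWU. For $t\geq2$ we have $w(2)w(t-1)\leq(w*w)(t)\leq Kw(t)$. Hence there are $A\geq1$ and $\lambda>0$ with
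\begin{equation}
\label{shift}
w(t-x)\leq Ae^{\lambda x/2}w(t),\quad 0\leq x\leq t.
\end{equation}
This gives $e_\lambda\leq Aw$ and $\lambda e_\lambda*w\leq2Aw$. Put $\epsilon=1/[A(5+2\lambda K)]$. Let $F$ be the distribution of $X_1+I(X_2+Y)$, where the four variables are independent, $X_1$ and $X_2$ are exponential with rate $\lambda$, $Y$ has survival function $w$, and $I$ is Bernoulli with mean $\epsilon$. Then $\bar F=e_\lambda+e_\lambda*e_\lambda*W$ with $W=\epsilon\lambda(\delta_0+\lambda w)$, and
\begin{align*}
W*W*e_\lambda&=\epsilon^2\lambda^2(e_\lambda+2\lambda e_\lambda*w+\lambda^2e_\lambda*w*w)\\
&\leq\epsilon^2\lambda^2A(5+2\lambda K)w\leq W.
\end{align*}
So $F\in\cC$ by Lemma \ref{crit}. Moreover
\begin{equation}
\label{sandwich}
\epsilon w\leq\bar F\leq(A+6\epsilon A^2)w\leq3Aw,
\end{equation}
which proves (i).

Now suppose that the locally bounded function $Q=(v*v)/v$ is unbounded. Put $L_0=1$, and choose $L_{j+1}\geq3L_j$ such that
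$$Q(L_{j+1})\geq jL_j\quad\mbox{and}\quad Q\leq2Q(L_{j+1})\ \mbox{ on }[0,L_{j+1}].$$
We build a cumulative hazard in the manner of the Cantor function. Let $R_0(t)=\min(t,1)$ for $t\geq0$, and
$$R_{j+1}(t)=R_j(t)+R_j(t-d_j),\qquad d_j=L_{j+1}-L_j\geq2L_j.$$
By induction, $R_j$ is continuous and increasing, equals $2^j$ on $[L_j,\infty)$, and satisfies $R_j(x)+R_j(L_j-x)=2^j$ for all real $x$. It is also subadditive. Indeed, let $0\leq s\leq t$. If $s+t\leq d_j$, the inequality for $R_{j+1}$ is the one for $R_j$. Otherwise $t\geq L_j$, and
$$R_{j+1}(t+s)-R_{j+1}(t)=R_j(t+s-d_j)-R_j(t-d_j)\leq R_j(s)\leq R_{j+1}(s).$$
The limit $R=\lim R_j$ agrees with $R_j$ on $[0,L_j]$, and $\bar G=e^{-R}$ defines an NWU distribution.

Suppose that a standard $p$-function $p$ satisfies $p\asymp v\bar G$. Let $Z$ be its process and put $S=(t/N)\sum_{0<i<N}Z_{it/N}$. By the Cauchy--Schwarz inequality, $(E[Z_tS])^2\leq E[Z_t]\,E[Z_tS^2]$. Letting $N\to\infty$ gives
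\begin{equation}
\label{cs}
(p*p)(t)^2\leq2\,p(t)\,p^{*3}(t).
\end{equation}
Take $t=L_{j+1}$ and put $\theta_j=(p*p)(t)/p(t)$. Below, $C$ does not depend on $j$. Since $\bar G(x)\bar G(t-x)=\bar G(t)$ on $[0,t]$, we have $jL_j\leq Q(t)\leq C\theta_j$.

Write $p^{*3}(t)$ as the integral of $p(x_1)p(x_2)p(x_3)$ over $x_1+x_2+x_3=t$. The region where some $x_i\leq L_j$ contributes at most $3L_j(p*p)(t)$, because $p(x)p(y)\leq p(x+y)$. On the remaining region, $\bar G(x_1)\bar G(x_2)\bar G(x_3)\leq e^{-3\cdot2^j}=e^{-2^j}\bar G(t)$. Also $v^{*3}(t)\leq2Q(t)^2v(t)$ by the choice of $L_{j+1}$. Hence
$$p^{*3}(t)/p(t)\leq3L_j\theta_j+Ce^{-2^j}\theta_j^2.$$
Dividing (\ref{cs}) by $(p*p)(t)^2$ now gives $1\leq C/j+Ce^{-2^j}$, which is false for large $j$. So (i) fails.
\end{proof}

The constants in (\ref{sandwich}) are good enough to remove the weight in a limit. The next statement has a finite-dimensional relative in the work of Johnson and Smith (2007) on Hadamard powers of path product matrices.

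\begin{corollary}
A distribution $G$ is NWU if and only if there are $F_j\in\cC$ with $\bar F_j(t)^{1/j}\to\bar G(t)$ for all $t\geq0$.
\end{corollary}
\begin{proof}
Powers and pointwise limits preserve the NWU inequality. Conversely, let $\bar G=e^{-R}$ be NWU, and put $w(t)=(1+t)^{-2}\bar G(t)^j$. Then $w$ is NWU and $w*w\leq8w$. Subadditivity gives $R(x)\leq(1+jx)R(1/j)$, and $w(t-x)\leq w(t)/w(x)$. So (\ref{shift}) holds with $A=e^{jR(1/j)}$ and $\lambda=4+2j^2R(1)$. Since $R(0+)=0$, both $A^{1/j}$ and $\epsilon^{1/j}$ tend to $1$. Take $j$th roots in (\ref{sandwich}).
\end{proof}

Thus, among all properties preserved by proportional hazards and weak limits, NWU is the strongest one implied by a concave renewal function. In particular, Brown's conjecture remains false when DFR is weakened to decreasing failure rate on average.

\end{document}
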